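\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Beyond power-law scaling in the relaxation time of the $\beta$-FPUT model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time that a $\beta$-Fermi-Pasta-Ulam-Tsingou ($\beta$-FPUT) ring of $N$ masses needs to reach equipartition. The theory of exact six-wave resonances predicts the scaling $\epsilon^{-4}$ for small nonlinearity $\epsilon$. We prove that no power law survives the limit $\epsilon\to0$. For every $N$, the Galois conjugates of the dispersion relation define $d=\varphi(2N)/2$ explicit combinations of mode energies that are unchanged by resonances of all orders. Along every small-amplitude orbit they are nearly conserved for a time $\exp(c\,\epsilon^{-1/d})$, with $c$ independent of $N$. The result extends to all analytic potentials, and no other combination is stable for all of them. For long-wave initial data, the relaxation time exceeds any given power of $1/\epsilon$ already when $\epsilon$ is below a power of $1/N$.
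\end{abstract}
\maketitle

In 1955 a Los Alamos report announced that a weakly anharmonic chain, started on a long wave, had failed to share its energy among its modes \cite{fpu}. Izrailev and Chirikov explained the outcome by a threshold, above which resonances overlap and relaxation is fast \cite{ic}. A description of the motion below that threshold came later from wave turbulence, which attributes thermalization to exact six-wave resonances \cite{ovpl}. For the $\beta$-FPUT ring with $N=32$, Lvov and Onorato \cite{lo} found an equipartition time $t_{eq}\sim\epsilon^{-1}$ for $\epsilon\gtrsim0.1$ and $t_{eq}\sim\epsilon^{-4}$ below, and proposed the second law for arbitrarily weak nonlinearity. Bustamante {\it et al.}\ \cite{bhlo} solved the resonance conditions with cyclotomic polynomials and argued that six-wave processes connect the whole spectrum; invariants of particular five-wave clusters were computed in \cite{clb}. Recently Lin, Zhang and Zhao \cite{lzz} pointed out that, if $3\nmid N$, the six-wave kinetic equation conserves the energy of each pair of counterpropagating modes. In simulations of a sextic chain they saw crossovers to steeper power laws.

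Rigorous results cover part of the problem. The quartic normal form is integrable, and for odd $N$ or fixed ends it allows the use of the KAM theorem and, under a convexity condition, of Nekhoroshev's theorem \cite{rink,hk}. For even rings it is resonant and these arguments do not apply directly. For chains with a cubic term, the survey \cite{bcm} states a Nekhoroshev bound based on the Toda lattice, with a time of the form $\exp(c\,\epsilon^{-1/(4N-4)})$ and unspecified dependence of the constants on $N$. For the same chains, long-wave packets are known to persist for times up to about $1/\epsilon$, at energies much higher than those considered here \cite{bm,bp}.

In this Letter we show that every ring with $N\ge4$ has invariants of arithmetic origin besides the energy, and that they prevent equipartition for exponentially long times. The bound holds for all small orbits and has explicit constants. It needs no convexity and no assumption on $N$ or on the phases. That directions orthogonal to all resonances give approximate integrals is a classical principle \cite{gdfgs}, and the cyclotomic field has long been used for the FPUT frequencies \cite{hemmer,rink,bhlo}. Our contribution is to determine these integrals for every $N$, to show that the list is complete, and to control the dependence on $N$.

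{\it The model-} We consider $N$ unit masses on a ring, with zero total momentum and elongations $r_j=q_{j+1}-q_j$:
\begin{equation}
H=H_2+\sum_{j=1}^N W(r_j),\quad H_2=\frac12\sum_{j=1}^N(p_j^2+r_j^2).
\end{equation}
Here $W(x)=\sum_{n\ge3}w_nx^n$ is any analytic anharmonicity, and $b>0$ is such that $|w_n|\le b^{n-2}$. We set
\begin{equation}
E=H_2(t=0),\qquad \epsilon=b^2E/N,
\end{equation}
and put $\kappa=1$ if $w_3=0$ and $\kappa=1/2$ otherwise. The $\beta$-FPUT model is $W=\beta x^4/4$. Taking $b^2=|\beta|$, it has $\kappa=1$, and $\epsilon$ is the parameter of \cite{lo}.

Wave numbers $k=1,\dots,N-1$ are understood modulo $N$, and $|k|=\min(k,N-k)$. Let $\theta_k=\pi k/N$ and $\omega_k=2\sin\theta_k$. With $Q_k$, $P_k$ the unitary Fourier coefficients of $q_j$, $p_j$, the normal variables and mode energies are
\begin{equation}
a_k=\frac{\omega_kQ_k+iP_k}{\sqrt{2\omega_k}},\qquad E_k=\omega_k|a_k|^2 .
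\end{equation}
For a real weight $\nu=(\nu_k)$ we write $F_\nu=\sum_k\nu_kE_k$. The weight is {\it symmetric} if $\nu_k=\nu_{-k}$.

{\it Analytical Results-} We establish in turn: i) the invariants of the exact resonances, ii) their lifetime in the full dynamics, iii) their completeness, iv) a threshold polynomial in $N$ for long waves.

i) An interaction is described by a vector $m\in\mathbb Z^{N-1}$, where $m_k$ is the net number of waves created in mode $k$. We put $|m|=\sum_k|m_k|$ and
\begin{equation}
\Omega(m)=\sum_k m_k\omega_k,\qquad \Omega_\nu(m)=\sum_k\nu_km_k\omega_k .
\end{equation}
The interaction is {\it resonant} if $\Omega(m)=0$, and it preserves $F_\nu$ if $\Omega_\nu(m)=0$. For odd $\ell$ define
\begin{equation}
\nu^{(\ell)}_k=\frac{\sin\ell\theta_k}{\sin\theta_k}=\sum_{|n|<\ell/2}\cos2n\theta_k .
\label{dir}
\end{equation}
By Parseval's identity the corresponding $F_\nu$ is
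\begin{equation}
F^{(\ell)}=\frac12\sum_{j=1}^N\ \sum_{|n|<\ell/2}(p_jp_{j+n}+r_jr_{j+n}).
\end{equation}
These sums also occur as quadratic parts of Toda integrals \cite{bp}. Let $\mathcal G$ be the real span of the $\nu^{(\ell)}$ with $\gcd(\ell,2N)=1$. It suffices to take $0<\ell<N$, which leaves $d=\varphi(2N)/2$ values, $\varphi$ being Euler's function.

{\bf Lemma 1.} {\it (a) $\mathcal G$ has dimension $d$, and $\nu\in\mathcal G$ if and only if $\Omega_\nu(m)=0$ for all resonant $m$. (b) If $m$ is not resonant, then $|\Omega(m)|\ge(2|m|)^{1-d}$.}

{\it Proof.} Let $\zeta=e^{i\pi/N}$. The number $i\Omega(m)=\sum_km_k(\zeta^k-\zeta^{-k})$ is an algebraic integer of $\mathbb Q(\zeta)$. Its conjugates are obtained from $\zeta\to\zeta^{\pm\ell}$ and equal $\pm i\Omega_{\nu^{(\ell)}}(m)$, for the $d$ values of $\ell$. If it is zero, they all vanish. If not, its norm is a nonzero integer, so $\prod_\ell|\Omega_{\nu^{(\ell)}}(m)|\ge1$. Each factor is at most $2|m|$, which gives (b).

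The $i\omega_k$ lie in the purely imaginary part of $\mathbb Q(\zeta)$, which has dimension $d$ over $\mathbb Q$. Hence the resonant vectors span a space of dimension at least $N-1-d$. The $d$ nonzero vectors $(\sin\ell\theta_k)_k$ are orthogonal to this space and to each other. They therefore span its orthogonal complement, which gives (a). $\square$

Thus a kinetic equation built on exact resonances, of whatever orders, conserves $d$ energies, and $d\ge2$ for $N\ge4$. The value $\ell=1$ gives $H_2$. If $3\nmid N$, the value $\ell=3$ adds the correlation $\sum_j(p_jp_{j+1}+r_jr_{j+1})$. If $N$ is even, $\ell=N-1$ gives $\nu_k=(-1)^{k+1}$, so even and odd modes keep their total energies separately. If $N$ is a prime or a power of two, then $d=\lfloor N/2\rfloor$ and $\mathcal G$ contains all symmetric weights.

ii) Our main result is that these invariants survive in the full dynamics, near resonances included.

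{\bf Theorem 1.} {\it Let $s\ge3$ be an integer such that
\begin{equation}
\eta:=10^5N^3(2s)^d\epsilon^\kappa\le1 .
\end{equation}
Then for every initial condition with $H_2(0)=E$, and every $\nu\in\mathcal G$ with $\max_k|\nu_k|\le1$,
\begin{equation}
|F_\nu(t)-F_\nu(0)|\le\eta E/s\qquad\text{for }|t|\le e^s .
\label{main}
\end{equation}}
The largest admissible $s$ is
\begin{equation}
s=\lfloor c_N\epsilon^{-\kappa/d}\rfloor,\qquad c_N=\tfrac12(10^5N^3)^{-1/d}.
\label{sopt}
\end{equation}
Since $d\ge\sqrt N/2$, the $c_N$ have a positive lower bound and tend to $1/2$. Note also that $d\le N/2$.

For the proof we use $u_k=(\omega_k/E)^{1/2}a_k$ and $h=H/E=h_2+P$, where $h_2=\sum_k|u_k|^2$. The motion is $\dot f=\{f,h\}$, with
\begin{equation}
\{f,g\}=-i\sum_k\omega_k\big(\partial_{u_k}f\,\partial_{\bar u_k}g-\partial_{\bar u_k}f\,\partial_{u_k}g\big).
\end{equation}
To a monomial $X=u^\mu\bar u^{\mu'}$ we associate $m=\mu-\mu'$. For $G_\nu=\sum_k\nu_k|u_k|^2$ one has
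\begin{equation}
\{G_\nu,X\}=i\Omega_\nu(m)X .
\label{diag}
\end{equation}
The elongations are
\begin{equation}
r_j=\sqrt{\frac E{2N}}\sum_k\big(c_ku_ke^{2ij\theta_k}+\text{c.c.}\big),\quad|c_k|=1 .
\label{rj}
\end{equation}
So all monomials of $P$ conserve momentum, $\sum_kkm_k\equiv0\pmod N$. Brackets preserve this property, and we only consider such monomials from now on.

Let $\|u\|=\max_k|u_k|$. For a series $f=\sum_{n\ge3}f_n$ with homogeneous parts $f_n$, let $\|f_n\|$ be the sum of the moduli of the coefficients of $f_n$, and put
\begin{equation}
|f|_R=\sum_{n\ge3}n\|f_n\|R^{n-2}.
\end{equation}
From (\ref{rj}), $\|P_n\|\le2N(\sqrt{2\epsilon}N)^{n-2}$. Summing over $n$ gives $|P|_R\le12Ny^{2\kappa}$ if $y=\sqrt{2\epsilon}NR\le1/4$. Hence, for $\Lambda\ge1$,
\begin{equation}
\delta:=|P|_{12\Lambda}\le3500N^3(\Lambda^2\epsilon)^\kappa
\label{delta}
\end{equation}
whenever the right-hand side is at most one. The next lemma follows the standard iterative scheme \cite{gdfgs,poschel}. We prove it because we need constants independent of $N$.

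{\bf Lemma 2.} {\it Let $s\ge3$ and $0<\gamma\le1$. Let $\mathcal B$ be a set of monomials of degree at most $s$, closed under conjugation, on which $|\Omega|\ge\gamma$. Suppose $\delta\le\gamma/(48s)$. Then there is a canonical map $T$, composed of the time-one flows of real polynomials $\chi_i$, such that $h\circ T=h_2+Z$ for $\|v\|<2$ and $Z$ contains no monomial of $\mathcal B$. The terms of $Z$ and $\chi_i$ have degree at least three, and with $R_*=12\Lambda/e$,
\begin{equation}
|Z|_{R_*}\le\frac{3\delta}2,\qquad\sum_i|\chi_i|_{R_*}\le\frac{3\delta}{2\gamma}.
\label{nf}
\end{equation}}
{\it Proof.} We have $\|\{f_n,g_{n'}\}\|\le2nn'\|f_n\|\|g_{n'}\|$, and $n+n'-2\le2(n+n'-4)$ for $n,n'\ge3$. Since $xe^{-\rho x}\le1/(e\rho)$,
\[
|\{f,g\}|_{Re^{-\rho}}\le\frac4{e\rho}|f|_R|g|_R .
\]
Let $\mathcal L=\{\cdot,\chi\}$. Applying this $j$ times with $\rho=1/(js)$, and using $j!\ge(j/e)^j$, we get
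\begin{equation}
|\mathcal L^jf|_{Re^{-1/s}}\le j!\,(4s|\chi|_R)^j|f|_R .
\label{lie}
\end{equation}
Suppose that after $i$ steps the Hamiltonian is $h_2+Z+f$, where $f$ collects the monomials in $\mathcal B$ and has no terms of degree below $i+3$. Suppose also that, at radius $12\Lambda e^{-i/s}$,
\[
|f|\le3^{-i}\delta,\qquad|Z|+|f|\le(1+\dots+3^{-i})\delta .
\]
This holds for $i=0$. By (\ref{diag}), the equation $\{h_2,\chi\}=-f$ has a real solution with $|\chi|\le|f|/\gamma$. The flow of $\chi$ turns the Hamiltonian into $h_2+Z+g$, where
\[
g=\sum_{j\ge1}\frac1{j!}\mathcal L^j\Big(Z+\frac j{j+1}f\Big).
\]
With $x=4s|f|/\gamma\le1/12$, (\ref{lie}) gives $|g|\le\frac32\delta\,x/(1-x)\le|f|/3$ at the next radius. Moreover $g$ has no terms of degree below $i+4$. Splitting $g$ according to $\mathcal B$ completes the induction. After $s-2$ steps $f=0$, and (\ref{nf}) follows.

Finally, along the flow of $\chi$ one has $|\dot u_k|\le2\|u\|\,|\chi|_{\|u\|}$. All the flows together thus change $\|u\|$ by a factor at most $e^{3\delta/\gamma}\le e^{1/48}$. Points with $\|v\|<2$ stay well inside the radius $R_*>4$, where the Lie series converge by (\ref{lie}). $\square$

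We record what the lemma implies for an orbit. Since $|P|\le\delta$ for $\|u\|\le\sqrt2$, conservation of $h$ and $h_2(0)=1$ give $h_2(t)\le1+2\delta<2$ for all $t$. So $v(t)=T^{-1}u(t)$ is always defined and evolves under $h_2+Z$. Both $v(t)$ and the paths joining it to $u(t)$ lie in $\|v\|\le3/2$.

On this set, if $\max|\nu_k|\le1$, (\ref{diag}) gives $|\{G_\nu,f\}|\le\frac92|f|_{3/2}$. Also $(3/2)/R_*\le1/(e\Lambda)$. Writing $Z_{>s}$ for the terms of degree above $s$, we obtain from (\ref{nf})
\begin{align}
|G_\nu(u)-G_\nu(v)|&\le3\delta/(\gamma\Lambda),\label{def}\\
|\{G_\nu,Z_{>s}\}|&\le7\delta\,(e\Lambda)^{1-s}.\label{tail}
\end{align}

{\it Proof of Theorem 1.} Take $\Lambda=1$, and let $\mathcal B$ consist of the nonresonant monomials of degree at most $s$. By Lemma 1(b) we may take $\gamma=(2s)^{1-d}$, and then (\ref{delta}) gives $\delta\le\eta\gamma/(48s)$. The terms of $Z$ of degree at most $s$ are resonant, so they commute with $G_\nu$ by Lemma 1(a). For $|t|\le e^s$, (\ref{def}) and (\ref{tail}) therefore bound the change of $F_\nu/E$ by $6\delta/\gamma+7e\delta\le26\delta/\gamma<\eta/s$. $\square$

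iii) The space $\mathcal G$ in Theorem 1 cannot be enlarged.

{\bf Theorem 2.} {\it Let $\nu\notin\mathcal G$. There are an even $n\ge4$ and $c,\tau>0$ such that, for $W=b^{n-2}x^n/n$ and all small $\epsilon$, some orbit satisfies $|F_\nu(t)-F_\nu(0)|\ge cE$ at $t=\tau\epsilon^{1-n/2}$. If $3\mid N$, $N\ge6$ and $\nu=\nu^{(3)}$, one can take $n=6$.}

{\it Proof.} By Lemma 1(a) there is a resonant $m$ with $\Omega_\nu(m)\ne0$. Multiplying it by $2N$, we may assume that it conserves momentum and that $n=|m|$ is even and at least four. Then $P=\lambda P_*$, with $\lambda=\epsilon^{n/2-1}$ and $P_*$ independent of $\epsilon$. By (\ref{rj}), the monomial of degree $n$ associated with $m$ occurs in $P_*$: up to a positive factor, its coefficient is a multinomial coefficient times a phase.

Let $Z_*$ be the resonant part of $P_*$. By (\ref{diag}), the homogeneous polynomial $\{G_\nu,Z_*\}$ is not zero, so it is nonzero at some point with $h_2=1$. Starting there, the flow of $Z_*$ changes $G_\nu$ by an amount $2c>0$ in a short time $\tau$. By the first-order averaging theorem \cite{svm}, the variables $e^{i\omega_kt}u_k(t)$ follow this flow, in the time $\lambda t\in[0,\tau]$, with an error that vanishes as $\lambda\to0$. This proves the first claim.

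For the second, use $\sin\theta+\sin(\frac\pi3-\theta)=\sin(\frac\pi3+\theta)$. The process that creates the waves $\pm1$ and $\pm(\frac N3-1)$ and destroys $\pm(\frac N3+1)$ is resonant, conserves momentum and has $|m|=6$. For it, $\Omega_\nu=12\sin(3\pi/N)\ne0$. $\square$

In the sextic chain, then, the nearest-neighbor correlation can change appreciably in a time $\epsilon^{-2}$ for $N=33$, while it is frozen for exponentially long times for $N=32$.

iv) Theorem 1 requires $\epsilon$ to be exponentially small in $d$. For long waves, power laws fail much earlier.

{\bf Theorem 3.} {\it Let $s\ge4$ and $k_0\ge1$ be integers, $N\ge(2s^2k_0)^s$ and $\epsilon\le\epsilon_s:=N^{-(s+5)/\kappa}$. Suppose $E_k(0)=0$ for $|k|>k_0$. Then, for every symmetric $\nu$ with $\max_k|\nu_k|\le1$,
\begin{equation}
|F_\nu(t)-F_\nu(0)|\le\frac{16E}N\sqrt{\frac\epsilon{\epsilon_s}}\quad\text{for }|t|\le\Big(\frac{\epsilon_s}\epsilon\Big)^{\frac{s-1}4}.
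\end{equation}}
The proof separates low and high modes, as is done for partial differential equations \cite{bg}. The small divisors are handled by the power-sum argument known from the Prouhet-Tarry-Escott problem.

{\it Proof.} Put $K=sk_0$, $L=2sK$, $\gamma=(sN)^{-s}$ and $\Lambda=(\epsilon_s/\epsilon)^{1/2}$. By (\ref{delta}) and $N\ge(2s)^ss^s\ge4096s^s$,
\begin{equation}
\delta/\gamma\le3500s^sN^{-2}\le1/N\le1/(48s).
\label{dg}
\end{equation}

Consider first a monomial of degree $n\le s$ whose wave numbers all satisfy $|k|\le L$. Assign $x_i=|k|$ to each factor $u_k$ and $x_i=-|k|$ to each factor $\bar u_k$, so that $\Omega=2\sum_i\sin(\pi x_i/N)$. Suppose that the sums $\sum_ix_i^j$ vanish for all odd $j\le n$. By Newton's identities the polynomial $\prod_i(z-x_i)$ is then even or odd, so the $x_i$ come in opposite pairs. We call such a monomial {\it paired}; it commutes with $G_\nu$ for every symmetric $\nu$. Otherwise, let $j\le n$ be the first odd index with a nonzero sum. That sum is an integer, so Taylor's formula and $N\ge L^s$ give
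\begin{equation}
\frac{|\Omega|}2\ge\frac{(\pi/N)^j}{j!}-\frac{s(\pi L/N)^{j+2}}{(j+2)!}\ge\frac{(\pi/N)^j}{2\,j!}\ge\frac\gamma2 .
\label{pte}
\end{equation}

Call a factor {\it high} if $|k|>K$. Let $\mathcal B$ consist of the monomials of degree at most $s$ of three kinds: unpaired with no high factor; with exactly one high factor; with exactly two high factors, both $u$ or both $\bar u$. None of them is paired, so (\ref{pte}) applies if all wave numbers have $|k|\le L$. By momentum conservation this can fail only for the third kind. In that case $4|k|/N\le\omega_k\le2\pi|k|/N$ gives $|\Omega|\ge(4L-2\pi sK)/N\ge\gamma$. So Lemma 2 applies. Every monomial of $Z$ of degree at most $s$ is paired, or has exactly two high factors $v_k\bar v_l$, or has at least three high factors.

We next show that the high modes stay small. Let
\[
Y=\sum_{|k|>K}\frac{2|v_k|^2}{\omega_k},\qquad\xi=\Lambda^{(1-s)/2}\le\Lambda^{-1}.
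\]
Every high factor is bounded by $\sqrt Y$. To estimate $Y(0)$, put $\|u\|_*=\max_k\Lambda^{|k|/k_0}|u_k|$, so that $\|u(0)\|_*\le\Lambda$. In any monomial of $\partial_{\bar u_k}\chi_i$ the moduli of the wave numbers add up to at least $|k|$, by momentum conservation. Hence, along the flow of $\chi_i$,
\[
\sum_k\Lambda^{|k|/k_0}|\dot u_k|\le2\|u\|_*\,|\chi_i|_{\|u\|_*}.
\]
By (\ref{nf}) and (\ref{dg}), $\|u\|_*$ stays below $3\Lambda/2$ on the way from $u(0)$ to $v(0)$, and
\[
\sum_{|k|>K}|v_k(0)|\le\frac9{2N}\Lambda^{1-s}.
\]
Since $2/\omega_k\le N$, we get $Y(0)\le\xi^2/4$.

By (\ref{diag}), $\{Y,X\}=2i\sum_{|k|>K}m_k\,X$. Among terms of degree at most $s$, only those with three or more high factors contribute to $\dot Y$. A contributing term of $Z_{>s}$ has at least one. Thus (\ref{nf}) gives
\[
|\dot Y|\le2\delta\,Y^{3/2}+5\delta\,\xi^2Y^{1/2}.
\]
While $Y\le\xi^2$ this is at most $7\delta\xi^3$. As $7\delta<3/4$, we conclude that $Y<\xi^2$ for $|t|\le1/\xi$.

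During this time, a term of degree at most $s$ that does not commute with $G_\nu$ has at least two high factors. Such terms contribute at most $3\delta Y$ to $|dG_\nu(v)/dt|$, and (\ref{tail}) adds at most $7\delta\xi^2$. With (\ref{def}), the change of $F_\nu/E$ is at most $10\delta\xi+6\delta/(\gamma\Lambda)\le16/(N\Lambda)$. $\square$

{\it Consequences for the numerical experiments-} The ensemble of \cite{lo} has equal energies in the modes $k=\pm1,\dots,\pm5$ and random phases. Our bounds hold for each realization, and so for the average. Let $f_k=\langle E_k\rangle/\langle H_2\rangle$. We measure the distance from equipartition by
\begin{equation}
D(t)=\sum_k\Big|f_k(t)-\frac1{N-1}\Big| .
\end{equation}
By Pinsker's inequality, the entropy used in \cite{lo} has modulus at least $(N-1)D^2/2$. For definiteness, let $t_{eq}$ be the first time at which $D\le1/100$.

If $\nu\in\mathcal G$ and $\max|\nu_k|\le1$, then (\ref{main}), applied to $F_\nu$ and to $H_2$, gives for $|t|\le e^s$
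\begin{equation}
D(t)\ge\Big|\frac{F_\nu(0)}E-\frac{\sum_k\nu_k}{N-1}\Big|-\frac2{s-1}.
\label{D}
\end{equation}
For $N=32$ we may take $\nu_k=1$ for $|k|\le5$ and $\nu_k=-1$ elsewhere. The first term is then $42/31$. Since $c_{32}>1/8$, the $\beta$-FPUT ring of \cite{lo} obeys
\begin{equation}
t_{eq}\ge\exp\big\lfloor\tfrac18\epsilon^{-1/16}\big\rfloor\qquad\text{for }\epsilon\le24^{-16}.
\end{equation}

Every $N\ge12$ behaves in the same way. By (\ref{dir}), $\sum_k\nu_k^{(\ell)}=N-\ell$ for $\ell<N$. For even $N$ take $\nu=\nu^{(N-1)}$, for which $F_\nu(0)/E=1/5$. For odd $N$ take $\nu_k=\frac12\nu_k^{(N-2)}=(-1)^{k+1}\cos\theta_k$, for which
\[
\frac{F_\nu(0)}E=\frac1{10}\Big(1+\frac{\cos(11\pi/2N)}{\cos(\pi/2N)}\Big)>\frac1{10}.
\]
In both cases $\sum_k\nu_k=1$, and the first term of (\ref{D}) exceeds $1/60$. Therefore, as soon as the integer (\ref{sopt}) exceeds $301$,
\begin{equation}
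t_{eq}\ge\exp\big\lfloor c_N\,\epsilon^{-2\kappa/\varphi(2N)}\big\rfloor .
\label{teq}
\end{equation}

Now fix an integer $M\ge1$ and apply Theorem 3 with $k_0=5$, $s=8M+1$, $\epsilon\le\epsilon_s^2$ and the weight used for $N=32$. Use (\ref{teq}) for the finitely many $N$ that the theorem excludes. We find a constant $C_M>0$ such that, in the $\beta$-FPUT model with any $N\ge12$,
\begin{equation}
t_{eq}\ge\epsilon^{-M}\qquad\text{for }\epsilon\le C_MN^{-16M-12}.
\end{equation}
Taking $M=5$, we see that the law $\epsilon^{-4}$ can hold at most in a window of energies whose lower end is polynomial in $1/N$.

Theorem 1 also confines packets of arbitrary width. Let $\ell$ be the least odd prime not dividing $N$, and put $z=\ell|k|/N$. The weight
\[
\nu_k=1-\frac{\nu_k^{(\ell)}}\ell=\frac4\ell\sum_{0<n<\ell/2}\sin^2n\theta_k
\]
belongs to $\mathcal G$ and satisfies $\frac12\min(1,z^2)\le\nu_k\le2\min(1,z^2)$. This follows from $2x/\pi\le\sin x\le x$ on $[0,\pi/2]$, applied to the sum when $z\le1$ and to the quotient (\ref{dir}) when $z\ge1$. So if the energy starts in $|k|\le k_0$, then for $K\le N/\ell$ and $|t|\le e^s$
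\begin{equation}
\frac1E\sum_{|k|\ge K}E_k(t)\le\frac{4k_0^2}{K^2}+\frac4s\Big(\frac N{\ell K}\Big)^2 .
\end{equation}
Theorems 1 and 3 apply to fixed ends as well, since such a chain is the invariant subspace $q_{-j}=-q_j$ of an even ring.

{\it Conclusions-} We have shown that the exact resonances of an FPUT ring, however well connected, conserve $\varphi(2N)/2$ energies, and that the full dynamics nearly conserves them for exponentially long times. The two regimes reported in \cite{lo} are therefore followed by a third, in which the relaxation time grows faster than any power of $1/\epsilon$. This proves that the steepening suggested by \cite{lzz} goes past every power law, also when $N$ is divisible by three and for every analytic potential.

Our constants are not optimized, and the bounds become effective only far below the energies that have been simulated. They do not contradict the measured slopes, nor do they locate the crossover. We give no upper bound on $t_{eq}$. It also remains open whether, in the pure $\beta$-FPUT model with even $N$, symmetric weights outside $\mathcal G$ can drift in polynomial time.

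\end{document}
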